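\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\pt}{\partial}
\newcommand{\te}{\theta}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The One-Dimensional Quantization Flow\\ beyond the Perturbative Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gradient flow of the quantization energy of $N$ points in an interval. Caglioti, Golse and Iacobelli proved that it stays close to its continuum limit for all times when the cost is quadratic, the density is almost constant and the points are well prepared. We remove these three restrictions and keep the optimal rate $N^{-2}$, now in the maximum norm. We also prove uniform in time convergence, with rate $N^{-1}\log N$, when the initial datum is an arbitrary probability measure. Both results rest on an exponential stability estimate for the discrete flow which is uniform in $N$ and in the initial configuration.
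\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{The static problem}

To quantize a probability density $\rho$ is to replace it by a measure carried by $N$ points, making the Monge--Kantorovich cost of the replacement as small as possible. On the interval $[0,1]$, with cost $|x-y|^r$ and $r\ge1$, optimizing the masses leaves one with the energy
$$
F_{N,r}(x):=\int_0^1\min_{1\le i\le N}|x_i-y|^r\rho(y)\,dy,\qquad
x\in\Sigma_N:=\{0\le x_1\le\dots\le x_N\le1\}.
$$
As $N\to\infty$, the empirical measures of its minimizers converge to
$$
\bar\mu:=\gamma\,m(y)\,dy,\qquad m:=\rho^{1/(r+1)},\qquad \frac1\gamma:=\int_0^1m(y)\,dy.
$$
The critical point of $F_{N,r}$ is unique when $\rho$ is log-concave \cite{Ki}, but not in general. These facts and their applications can be found in \cite{GL}.

\subsection*{The dynamical approach}

Caglioti, Golse and Iacobelli \cite{CGI} proposed to let the points follow the gradient flow of $F_{N,r}$ and to pass to the limit in the dynamics. We work throughout in the time scale in which this limit is nontrivial, so that the discrete flow reads
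\begin{equation}\label{eq:ode}
\dot x=V(x):=-N^{r+1}\nabla F_{N,r}(x).
\end{equation}
Let $\te_i:=(i-1/2)/N$. If $x_i=X(\te_i)$ for a smooth increasing bijection $X$ of $[0,1]$, then $N^rF_{N,r}(x)$ tends to
$$
\mathcal F[X]:=\frac1{2^r(r+1)}\int_0^1\rho(X)(\pt_\te X)^{r+1}\,d\te .
$$
The $L^2$-gradient flow of $\mathcal F$ is
\begin{equation}\label{eq:pde}
\pt_tX=\cL[X]:=\frac r{2^r}\Big(\rho(X)(\pt_\te X)^{r-1}\pt_\te^2X
+\frac{\rho'(X)}{r+1}(\pt_\te X)^{r+1}\Big),
\end{equation}
with $X(t,0)=0$ and $X(t,1)=1$. The question is whether \eqref{eq:pde} describes \eqref{eq:ode} uniformly in time, so that the limits $N\to\infty$ and $t\to\infty$ commute.

\subsection*{The Lagrangian and the Eulerian setting}

Introduce the two increasing functions
$$
\Phi(x):=\frac12\int_0^xm(y)\,dy,\qquad \Psi(x):=\int_0^x\frac{dy}{m(y)}.
$$
The first is, up to a factor, the optimal compander of quantization theory (see \cite{Be,GL}). With them \eqref{eq:pde} takes the conservative form
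\begin{equation}\label{eq:cons}
\pt_t\Psi(X)=\pt_\te(w^r),\qquad w:=\pt_\te\Phi(X).
\end{equation}
Given a nondecreasing $X_0:[0,1]\to[0,1]$, we call \emph{solution starting from $X_0$} a locally Lipschitz function $X$ on $(0,\infty)\times[0,1]$ which is nondecreasing in $\te$, satisfies $X(t,0)=0$ and $X(t,1)=1$, solves \eqref{eq:cons} in the sense of distributions, and tends to $X_0$ in $L^1$ as $t\to0$. There is exactly one (Proposition \ref{prop:wp}).

The density $f$ of $X(t,\cdot)_\#d\te$ obeys the weighted ultrafast diffusion equation
\begin{equation}\label{eq:euler}
\pt_tf+\pt_xJ=0,\qquad J:=m\,\pt_x\Big[\Big(\frac m{2f}\Big)^r\Big].
\end{equation}
In \cite{CGI} this equation is set with periodic boundary conditions. We use the no-flux condition $J=0$ at $x=0,1$, which is the one corresponding to fixed endpoints for $X$.

\subsection*{Earlier results and the role of convexity}

The main theorem of \cite{CGI} (Theorem 1.2 there) concerns $r=2$, a periodic $\rho\in C^{3,\alpha}$ and a uniformly increasing $X_0\in C^{4,\alpha}$. It assumes that
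\begin{equation}\label{eq:old}
\|\rho'\|_\infty+\|\rho''\|_\infty\le\bar\e,\qquad
\max_i|x_i(0)-X_0(\te_i)|\le\frac{\bar C}{N^2},
\end{equation}
with $\bar\e$ small in terms of the data, and that the initial gaps are comparable to $1/N$. The conclusion is that the two flows stay at distance $O(N^{-2})$ in $L^2$ for all times. The smallness of $\bar\e$ makes $\mathcal F$ convex near the solution, and \cite[Appendix B]{CGI} shows that convexity can fail without it.

The continuous equation has since been studied in much greater generality. Iacobelli \cite{I} proved exponential convergence to equilibrium without smallness, and stability in the quadratic Wasserstein distance under a smallness condition. Iacobelli, Patacchini and Santambrogio \cite{IPS} obtained well-posedness in any dimension for data in $L^{r+3}$ with finite energy, along with Harnack inequalities and long time results. Fathi and Iacobelli \cite{FI} treated log-concave weights on the line. In dimensions two and three there are perturbative results near lattices \cite{CGI2,AI}, and for other particle systems a diffusive limit has been derived by $\Gamma$-convergence of gradient flows \cite{CPSW,MS}. For the passage from \eqref{eq:ode} to \eqref{eq:pde}, the theorem of \cite{CGI} remains, as far as we know, the best available; see also the recent account in \cite[Section 1.1]{AI}.

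We replace convexity by a different structure. Equation \eqref{eq:cons} contracts the $L^1$ norm of $\Psi(X)-\Psi(Y)$, whatever $\rho$ is. The particle system has the same property up to a defect governed by the largest gap between points, and the dissipation of energy controls the time integral of this defect.

\subsection*{Statement of the results}

Throughout, $r\ge1$, $\alpha\in(0,1)$, and $\rho\in C^{2,\alpha}([0,1])$ is a strictly positive probability density. For $\xi\in\R^N$ we set $\|\xi\|_p:=(\frac1N\sum_i|\xi_i|^p)^{1/p}$ and $\|\xi\|_\infty:=\max_i|\xi_i|$. We write
$$
X^N(t):=\big(X(t,\te_i)\big)_{1\le i\le N},\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{x_i(t)}.
$$
The Monge--Kantorovich distance $MK_1$ between two probability measures on $[0,1]$ equals the $L^1$ distance between their quantile functions.

In our first theorem both conditions in \eqref{eq:old}, and the condition on the gaps, have disappeared.

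\begin{thm}\label{thm:smooth}
Let $\rho\in C^{3,\alpha}([0,1])$, and let $X$ be the solution starting from $X_0\in C^{4,\alpha}([0,1])$, where $X_0(0)=0$, $X_0(1)=1$ and $\pt_\te X_0\ge c_0>0$. There are $c,C>0$, depending only on $r$, $\alpha$, $\min\rho$, $\|\rho\|_{C^{3,\alpha}}$, $c_0$ and $\|X_0\|_{C^{4,\alpha}}$, such that for every $N\ge1$, every solution $x(t)$ of \eqref{eq:ode} in $\Sigma_N$ and every $p\in[1,\infty]$,
$$
\|x(t)-X^N(t)\|_p\le Ce^{-ct}\,\|x(0)-X^N(0)\|_p+\frac C{N^2}\qquad\text{for all }t\ge0.
$$
\end{thm}

An estimate of this form was known for $\rho\equiv1$ and $r=p=2$ \cite[Theorem 1.1]{CGI}. The next result drops all assumptions on the continuous datum as well: it may have atoms, vanish on intervals, and have infinite energy.

\begin{thm}\label{thm:rough}
There are $c,C>0$, depending only on $r$, $\alpha$, $\min\rho$ and $\|\rho\|_{C^{2,\alpha}}$, with the following property. Let $\mu_0$ be any probability measure on $[0,1]$, let $X$ be the solution starting from its quantile function, and let $\mu_t:=X(t,\cdot)_\#d\te$. Then, for every $N\ge1$ and every solution of \eqref{eq:ode} in $\Sigma_N$,
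$$
MK_1(\mu^N_t,\mu_t)\le Ce^{-ct}\Big(MK_1(\mu_0^N,\mu_0)+\frac{\log N}N\Big)+\frac CN
\qquad\text{for all }t\ge0.
$$
\end{thm}

Both theorems come from a stability property of the discrete flow alone.

\begin{thm}\label{thm:stab}
There are $N_0,T_1,c,C>0$, depending only on $r$, $\alpha$, $\min\rho$ and $\|\rho\|_{C^{2,\alpha}}$, such that for $N\ge N_0$ any two solutions $x(t),y(t)$ of \eqref{eq:ode} in $\Sigma_N$ satisfy
\begin{align}
\|x(t)-y(t)\|_1&\le Ce^{-ct}\|x(0)-y(0)\|_1\qquad\text{for all }t\ge0,\label{eq:stab1}\\
\|x(t)-y(t)\|_\infty&\le Ce^{-ct}\|x(0)-y(0)\|_1\qquad\text{for all }t\ge T_1.\label{eq:stabinf}
\end{align}
\end{thm}

For the static problem we deduce uniqueness without log-concavity, and the exact leading term of the distance to $\bar\mu$.

\begin{cor}\label{cor:static}
For $N\ge N_0$ the energy $F_{N,r}$ has exactly one critical point $x^*$ in $\Sigma_N$. If moreover $\rho\in C^{3,\alpha}([0,1])$ and $\bar X$ is the quantile function of $\bar\mu$, then $\|x^*-\bar X^N\|_\infty\le C/N^2$, and every solution of \eqref{eq:ode} in $\Sigma_N$ satisfies
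$$
\Big|MK_1(\mu^N_t,\bar\mu)-\frac1{4N}\Big|\le Ce^{-ct}+\frac C{N^3}\qquad\text{for all }t\ge0,
$$
with $c,C>0$ depending only on $r$, $\alpha$ and $\rho$.
\end{cor}

The corresponding upper bounds in \cite{CGI} are $\frac1{4N}+O(N^{-2})$ for $\rho\equiv1$ and $O(N^{-1})$ for $\rho$ close to $1$. In Appendix \ref{app} we show that the terms $C/N^2$ in Theorem \ref{thm:smooth} and $C/N$ in Theorem \ref{thm:rough} are of optimal order, and that Theorem \ref{thm:stab} can fail for small $N$. We do not know whether the logarithm in Theorem \ref{thm:rough} is needed.

Section \ref{sec:prel} contains the basic properties of the two flows. Theorem \ref{thm:stab} is proved in Section \ref{sec:stab}, Theorem \ref{thm:rough} in Section \ref{sec:rough}, and Theorem \ref{thm:smooth} and Corollary \ref{cor:static} in Section \ref{sec:smooth}.

We set $h:=1/N$. The letters $c,C$ denote positive constants with the dependence stated in Theorem \ref{thm:stab} (in Section \ref{sec:smooth}, that of Theorem \ref{thm:smooth}), and $A\approx B$ means $cB\le A\le CB$. Theorems \ref{thm:smooth} and \ref{thm:rough} are trivial for bounded $N$, so we may always take $N$ large. We extend $\rho$ to $\R$ with comparable H\"older norms and lower bound.

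\section{Preliminary results}\label{sec:prel}

\subsection{The discrete gradient flow}

As in \cite{CGI}, we add the reflected points $x_0:=-x_1$ and $x_{N+1}:=2-x_N$. For $0\le i\le N$ let
$$
z_i:=\frac{x_i+x_{i+1}}2,\qquad d_i:=\frac{x_{i+1}-x_i}2,\qquad W_i:=Nd_i,\qquad M:=\max_{0\le i\le N}W_i.
$$
Thus $z_0=0$, $z_N=1$, the Voronoi cell of $x_i$ is $[z_{i-1},z_i]$, and
\begin{equation}\label{eq:sum}
\frac N2\le\sum_{i=0}^NW_i\le N.
\end{equation}
Define
$$
K(y,s):=|s|^r\int_0^1r\sigma^{r-1}\rho(y+\sigma s)\,d\sigma
=\int_0^{|s|}ru^{r-1}\rho(y+u\operatorname{sgn}s)\,du .
$$
Differentiating $F_{N,r}=\sum_i\int_{z_{i-1}}^{z_i}|y-x_i|^r\rho(y)\,dy$ gives $V_i(x)=\cV(x_{i-1},x_i,x_{i+1})$, where
\begin{equation}\label{eq:cV}
\cV(y_-,y,y_+):=N^{r+1}\Big[K\Big(y,\frac{y_+-y}2\Big)-K\Big(y,\frac{y_--y}2\Big)\Big].
\end{equation}
On $\{y_-\le y\le y_+\}$ this function is nondecreasing in $y_-$ and in $y_+$. The field $V$ is $C^1$ on $\Sigma_N$, and $A:=DV$ is a symmetric tridiagonal matrix with
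\begin{equation}\label{eq:offdiag}
A_{i,i+1}=\frac r2N^2W_i^{r-1}\rho(z_i)\ge0 .
\end{equation}
Since $0\le K(y,s)\le C|s|$ for $|s|\le1$, solutions satisfy $\dot d_i\ge-CN^{r+1}d_i$. Hence the interior of $\Sigma_N$ is invariant, and by continuity \eqref{eq:ode} defines a semigroup $S_t$ on all of $\Sigma_N$.

To imitate \eqref{eq:cons}, set
$$
G(z,s):=\frac1{m(z+s)}\int_0^1r\sigma^{r-1}\rho\big(z+(1-\sigma)s\big)\,d\sigma
$$
and $\phi_i:=1/m(x_i)$. Then
\begin{equation}\label{eq:flux}
\phi_iV_i=N(a_i-b_{i-1}),\qquad a_i:=W_i^rG(z_i,-d_i),\qquad b_i:=W_i^rG(z_i,d_i).
\end{equation}
The left-hand side is $\frac d{dt}\Psi(x_i)$. The system would be conservative if $a_i=b_i$, and the next lemma says that this is true to high order.

\begin{lem}\label{lem:G}
For $z\in[0,1]$ and $|s|\le1$ one has $G\approx1$, $G(z,s)=m(z)^r+O(s^2)$ and $\pt_sG(z,s)=O(|s|)$. Moreover $H(z,s):=G(z,-s)-G(z,s)$ satisfies
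$$
|H|\le C|s|^{2+\alpha},\qquad|\nabla H|\le C|s|^{1+\alpha}.
$$
\end{lem}

\begin{proof}
The function $G$ is positive and $C^{2,\alpha}$, and $G(z,0)=\rho/m=m^r$. Since $\int_0^1r\sigma^{r-1}(1-\sigma)\,d\sigma=\frac1{r+1}$ and $\rho=m^{r+1}$,
$$
\pt_sG(z,0)=-\frac{m'\rho}{m^2}+\frac{\rho'}{(r+1)m}=0.
$$
This gives the claims on $G$, and $\pt_sH(z,0)=0$. As $H$ is odd in $s$, also $H(z,0)=\pt_s^2H(z,0)=0$. Differentiating in $z$, all derivatives of $H$ of order at most two vanish on $\{s=0\}$, and Taylor's formula concludes.
\end{proof}

\subsection{The continuous gradient flow}

\subsubsection{The Eulerian flow}

Following \cite{CGI}, we take a power of $f/m$ as unknown. For $v:=(m/2f)^r$, equation \eqref{eq:euler} becomes
\begin{equation}\label{eq:v}
\pt_tv=\frac{2r}m\,v^{1+1/r}\,\pt_x(m\,\pt_xv),\qquad\pt_xv(t,0)=\pt_xv(t,1)=0 .
\end{equation}
We call a probability density $f_0$ a \emph{regular datum} if $v_0:=(m/2f_0)^r$ is positive and $C^\infty$ on $[0,1]$, with $v_0'(0)=v_0'(1)=0$. Regular data are dense for $MK_1$ among probability measures. For any positive smooth $v_0$ with $v_0'(0)=v_0'(1)=0$, the maximum principle gives $\min v_0\le v\le\max v_0$. So \eqref{eq:v} is uniformly parabolic and has a unique global classical solution, with $\pt_tv$ and $\pt_x^2v$ continuous up to the boundary \cite[Chapter V, Theorem 7.4]{LSU}. These solutions obey the comparison principle, because the difference of two of them solves a linear parabolic equation with locally bounded coefficients.

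\begin{lem}\label{lem:BC}
For every regular datum and all $t>0$,
$$
\pt_xJ\ge-\frac f{(r+1)t},\qquad \max_xv(t,x)^{1+1/r}\le C\Big(1+\frac1t\Big),
$$
with $C$ independent of the datum.
\end{lem}

\begin{proof}
We use the scaling argument of B\'enilan and Crandall \cite{BC}. For $\lambda\ge1$ the function $\lambda v(\lambda^{1+1/r}t,x)$ solves \eqref{eq:v} with datum $\lambda v_0\ge v_0$, so it is at least $v$. Differentiating at $\lambda=1$ yields $v+\frac{r+1}rt\,\pt_tv\ge0$. Since $J=m\,\pt_xv$ and $f=\frac m2v^{-1/r}$, this is the first inequality.

Fix $t$, let $L^r$ be the maximum of $v(t,\cdot)$, attained at $\bar x$, and let $I$ be the connected component of $\{v(t,\cdot)\ge L^r/2\}$ containing $\bar x$. We have $J(t,\bar x)=0$, also when $\bar x$ is an endpoint. On $I$ we have $f\le C/L$, hence $\pt_xJ\ge-C/(Lt)$. Integrating twice from $\bar x$ gives $v\ge L^r-C/(Lt)$ on $I$. If $I=[0,1]$, then $1=\int f\le C/L$. Otherwise $v=L^r/2$ at an endpoint of $I$, and $L^{r+1}\le C/t$.
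\end{proof}

\subsubsection{The Lagrangian flow}

For a regular datum, define $X$ by $\int_0^{X(t,\te)}f(t,x)\,dx=\te$. Then
\begin{equation}\label{eq:EL}
\pt_\te X=\frac1f,\qquad\pt_tX=\frac Jf,\qquad w=\frac m{2f},\qquad q:=w^r=v,\qquad
\pt_\te q=\frac J{mf}=\frac{2wJ}{m^2},
\end{equation}
where $f,J,m,v$ are evaluated at $x=X(t,\te)$. Thus $X$ is a classical solution of \eqref{eq:cons}, and $\pt_\te q=0$ at $\te=0,1$.

\begin{lem}\label{lem:apriori}
For every regular datum, with $C$ independent of the datum,
\begin{gather}
\|w(t)\|_{L^\infty}^{r+1}+\int_0^1\Big(|\pt_\te^2q|+w^{r-2}(\pt_\te w)^2\Big)\,d\te\le C\Big(1+\frac1t\Big)\qquad(t>0),\label{eq:apriori}\\
\|X(t)-X(0)\|_{L^1}\le Ct^{1/(r+1)}\qquad(0\le t\le1).\label{eq:short}
\end{gather}
\end{lem}

\begin{proof}
The bound on $\|w\|_{L^\infty}$ is in Lemma \ref{lem:BC}. Differentiating the last identity in \eqref{eq:EL},
$$
\pt_\te^2q=\frac{2w}{m^2}\,\frac{\pt_xJ}f+rw^{r-2}(\pt_\te w)^2-\frac{4rm'}{m^2}\,w^r\pt_\te w .
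$$
The last term is at most $\frac r2w^{r-2}(\pt_\te w)^2+Cw^{r+2}$ in absolute value. Hence, by Lemma \ref{lem:BC},
$$
\pt_\te^2q\ge\frac r2\,w^{r-2}(\pt_\te w)^2-C\Big(1+\frac1t\Big)w .
$$
Since $\int\pt_\te^2q\,d\te=0$ and $\int w\,d\te=\Phi(1)$, this bounds the integrals of $w^{r-2}(\pt_\te w)^2$ and of $(\pt^2_\te q)_-$, and the latter equals that of $(\pt^2_\te q)_+$. This proves \eqref{eq:apriori}. For $t\le1$, the Cauchy--Schwarz inequality and $\int w^r\le C\|w\|_{L^\infty}^{r-1}$ give
$$
\|\pt_tX\|_{L^1}\le C\|\pt_\te q\|_{L^1}
\le C\Big(\int_0^1w^r\Big)^{1/2}\Big(\int_0^1w^{r-2}(\pt_\te w)^2\Big)^{1/2}\le Ct^{-r/(r+1)},
$$
and \eqref{eq:short} follows.
\end{proof}

The contraction property below is classical for doubly nonlinear equations \cite{AL,O}. In our class of solutions its proof is short.

\begin{prop}\label{prop:wp}
Every nondecreasing $X_0:[0,1]\to[0,1]$ gives rise to a unique solution. For any two solutions $X,Y$, the function $t\mapsto\|\Psi(X(t))-\Psi(Y(t))\|_{L^1}$ is nonincreasing.
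\end{prop}

\begin{proof}
For a.e.\ $t$ the functions $w_X^r$ and $w_Y^r$ are Lipschitz in $\te$ and \eqref{eq:cons} holds a.e. Let $s_\e$ be a smooth, odd, nondecreasing approximation of the sign. Since $X=Y$ at $\te=0,1$,
\begin{multline*}
\int_0^1\pt_t\big(\Psi(X)-\Psi(Y)\big)\,s_\e\big(\Phi(X)-\Phi(Y)\big)\,d\te\\
=-\int_0^1(w_X^r-w_Y^r)(w_X-w_Y)\,s_\e'\big(\Phi(X)-\Phi(Y)\big)\,d\te\le0 .
\end{multline*}
The differences $\Phi(X)-\Phi(Y)$ and $\Psi(X)-\Psi(Y)$ have the same sign, so letting $\e\to0$ gives the contraction, and with it uniqueness.

For existence, take solutions $X_n$ with regular data and $X_n(0)\to X_0$ in $L^1$. They form a Cauchy sequence in $L^1$, uniformly in $t$. By \eqref{eq:apriori} and $\|\pt_\te q\|_{L^\infty}\le\|\pt_\te^2q\|_{L^1}$, the functions $\pt_\te X_n$, $\pt_tX_n$ and $\pt_\te q_n$ are uniformly bounded for $t$ away from $0$. In particular $q_n(t,\cdot)$ converges uniformly for each $t>0$, and we can pass to the limit in \eqref{eq:cons}. The initial datum is attained by \eqref{eq:short}.
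\end{proof}

\section{Stability of the discrete flow}\label{sec:stab}

Let $x(t)$ be a solution of \eqref{eq:ode} in the interior of $\Sigma_N$, and let $\xi(t)$ solve the linearized equation
\begin{equation}\label{eq:lin}
\dot\xi=A(x(t))\,\xi .
\end{equation}
We estimate $\xi$ with constants that do not depend on $x(0)$.

\subsection{The estimates on the gaps}

The rescaled energy $E:=N^rF_{N,r}>0$ satisfies
\begin{equation}\label{eq:E}
\dot E=-\|V\|_2^2,\qquad E\le M^r\le N^r,
\end{equation}
where the upper bound holds because every point of $[0,1]$ lies within $M/N\le1$ of some $x_i$.

\begin{lem}\label{lem:gaps}
There are constants $\delta_0,M_0>0$ such that, for every $x\in\Sigma_N$:
\begin{enumerate}
\item[(i)] if $\|V(x)\|_2\le\delta_0$, then $W_i\approx1$ for $0\le i\le N$;
\item[(ii)] if $M\ge M_0$, then $\|V(x)\|_2^2\ge cM^{2r+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\omega_1:=1$ and $\omega_{i+1}:=\omega_iG(z_i,-d_i)/G(z_i,d_i)$. Since $|\log(\omega_{i+1}/\omega_i)|\le Cd_i$ and $\sum d_i\le1$, we have $\omega_i\approx1$. Let $Q_0:=\omega_1b_0$ and $Q_i:=\omega_ia_i$ for $1\le i\le N$. Then $Q_i\approx W_i^r$ and $Q_{i-1}=\omega_ib_{i-1}$. By \eqref{eq:flux} we get $N(Q_i-Q_{i-1})=\omega_i\phi_iV_i$, so that
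\begin{equation}\label{eq:holder}
|Q_i-Q_j|\le C\|V\|_2\Big(\frac{|i-j|}N\Big)^{1/2}.
\end{equation}
By \eqref{eq:sum}, $\max W_i\ge1/4$ and $\min W_i\le1$. Thus $\max Q_i\ge c$ and $\min Q_i\le C$, and (i) follows from \eqref{eq:holder}.

For (ii), let $W_k=M$, and fix a constant $\eta\in(0,1)$ such that $W_j\le\eta M$ implies $Q_j\le Q_k/2$. Let $M_0:=1/\eta$. By \eqref{eq:sum}, at most $N/(\eta M)\le N$ of the $N+1$ indices satisfy $W_j>\eta M$. So there is $j$ with $W_j\le\eta M$ and $|j-k|\le N/(\eta M)$. Then \eqref{eq:holder} gives $cM^r\le Q_k-Q_j\le C\|V\|_2M^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:integral}
Along every solution of \eqref{eq:ode} one has $E(1)\le C$ and
$$
N^{-\alpha}\int_0^tM(s)^{r+1+\alpha}\,ds\le C(1+t)\qquad\text{for all }t\ge0 .
$$
\end{lem}

\begin{proof}
If $E(1)>M_0^r$, then $M\ge M_0$ on $[0,1]$ by \eqref{eq:E}. Lemma \ref{lem:gaps}(ii) gives $\dot E\le-cE^{2+1/r}$ there, whence $E(1)\le C$.

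Whenever $M\ge M_0$, the same lemma and the inequalities $M\ge E^{1/r}$ and $\alpha<r$ give
$$
M^{r+1+\alpha}=M^{2r+1}M^{\alpha-r}\le C\|V\|_2^2\,E^{\alpha/r-1}=-\frac{Cr}\alpha\,\frac d{dt}E^{\alpha/r}.
$$
Therefore $\int_0^tM^{r+1+\alpha}\le M_0^{r+1+\alpha}t+CE(0)^{\alpha/r}$, and $E(0)^{\alpha/r}\le N^\alpha$.
\end{proof}

\subsection{The $L^1$ stability estimate}

Write $\dot\phi_j:=(1/m)'(x_j)V_j$ for the derivative of $\phi_j$ along the flow. All our bounds on $\xi$ come from the following inequality.

\begin{lem}\label{lem:key}
For $x$ in the interior of $\Sigma_N$ and $1\le j\le N$,
$$
(A\phi)_j+\dot\phi_j\le CN^{-\alpha}M^{r+1+\alpha}-cN^2\big(W_0^{r-1}\delta_{j1}+W_N^{r-1}\delta_{jN}\big).
$$
\end{lem}

\begin{proof}
Since $A$ is symmetric, the left-hand side is the derivative with respect to $x_j$ of $\sum_i\phi_iV_i$. By \eqref{eq:flux},
$$
\sum_{i=1}^N\phi_iV_i=N^{r+1}\Big[d_N^rG(1,-d_N)-d_0^rG(0,d_0)+\sum_{i=1}^{N-1}d_i^rH(z_i,d_i)\Big].
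$$
At most two terms of the last sum depend on $x_j$. By Lemma \ref{lem:G} their derivatives are $O(d_i^{r+1+\alpha})$, and $N^{r+1}d_i^{r+1+\alpha}\le N^{-\alpha}M^{r+1+\alpha}$. For the boundary terms, recall that $d_0=x_1$ and $d_N=1-x_N$. By Lemma \ref{lem:G} and Young's inequality, for $0<s\le1$,
$$
\frac d{ds}\big(s^rG(z,\pm s)\big)\ge s^{r-1}(2c-Cs^2)\ge cs^{r-1}-C's^{r+1+\alpha}.
$$
As $N^{r+1}d_i^{r-1}=N^2W_i^{r-1}$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:L1}
Every solution of \eqref{eq:lin} satisfies $\|\xi(t)\|_1\le Ce^{Ct}\|\xi(0)\|_1$.
\end{lem}

\begin{proof}
By \eqref{eq:offdiag}, $\frac d{dt}|\xi_i|\le\sum_jA_{ij}|\xi_j|$ for a.e.\ $t$. Hence, by Lemma \ref{lem:key} and $\phi_j\approx1$,
$$
\frac d{dt}\sum_j\phi_j|\xi_j|\le\sum_j\big((A\phi)_j+\dot\phi_j\big)|\xi_j|
\le CN^{-\alpha}M^{r+1+\alpha}\sum_j\phi_j|\xi_j| .
$$
We conclude by Gronwall's lemma and Lemma \ref{lem:integral}.
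\end{proof}

\subsection{The $L^2$ stability estimate}

We now show that $F_{N,r}$ is uniformly convex where its gradient is small. Given $\xi\in\R^N$, set
$$
\zeta_i:=\frac{\xi_i}{\phi_i},\qquad\zeta_0=\zeta_{N+1}:=0,\qquad
[\zeta]^2:=N\sum_{i=0}^N(\zeta_{i+1}-\zeta_i)^2 .
$$
Summing the increments of $\zeta_i$ and of $\zeta_i^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sob}
\|\zeta\|_\infty\le[\zeta],\qquad\|\zeta\|_\infty^2\le2\|\zeta\|_2[\zeta].
\end{equation}
We shall use the classical ground state identity
\begin{equation}\label{eq:gs}
(A\xi)_i=(A\phi)_i\,\zeta_i+\sum_{j\ne i}A_{ij}\phi_j(\zeta_j-\zeta_i).
\end{equation}

\begin{lem}\label{lem:L2}
There are constants $N_0,T_0$ and $\delta\in(0,\delta_0]$ such that, for $N\ge N_0$:
\begin{enumerate}
\item[(i)] if $\|V(x)\|_2\le\delta$, then $\frac1N\,\xi\cdot A(x)\xi\le-c[\zeta]^2$ for all $\xi\in\R^N$;
\item[(ii)] every solution of \eqref{eq:ode} satisfies $\|V(x(t))\|_2\le\delta$ for all $t\ge T_0$.
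\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:gs} and the symmetry of $A$,
$$
\xi\cdot A\xi=\sum_{i=1}^N\phi_i(A\phi)_i\,\zeta_i^2-\sum_{i=1}^{N-1}A_{i,i+1}\phi_i\phi_{i+1}(\zeta_{i+1}-\zeta_i)^2 .
$$
Suppose $\|V\|_2\le\delta_0$, so that $W_i\approx1$. We use \eqref{eq:offdiag} in the second sum, and Lemma \ref{lem:key} with $|\dot\phi_i|\le C|V_i|$ in the first. The boundary terms of that lemma supply the terms $i=0,N$ of $[\zeta]^2$, and we find
$$
\frac1N\,\xi\cdot A\xi\le-c[\zeta]^2+C\big(\|V\|_1+N^{-\alpha}\big)\|\zeta\|_\infty^2 .
$$
By \eqref{eq:sob}, this gives (i) for $\delta$ small and $N_0$ large.

Next, $\int_1^\infty\|V\|_2^2\,dt\le E(1)\le C$ by Lemma \ref{lem:integral}. So $\|V\|_2<\delta$ at some time before $T_0:=2+C/\delta^2$. The vector $V(x(t))$ solves \eqref{eq:lin}, so by (i) its norm $\|V\|_2$ does not increase as long as it is at most $\delta$. This proves (ii).
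\end{proof}

\subsection{The stability result}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\xi$ solve \eqref{eq:lin} with $\|\xi(0)\|_1=1$, and set $T_1:=T_0+2$. By Lemmas \ref{lem:L1} and \ref{lem:L2},
\begin{equation}\label{eq:two}
\|\xi(t)\|_1\le C\quad\text{for }t\le T_1,\qquad\quad
\frac d{dt}\|\xi\|_2^2\le-c[\zeta]^2\quad\text{for }t\ge T_0 .
\end{equation}

We pass from $L^1$ to $L^2$ by Nash's argument \cite{Na}. From $\|\zeta\|_2^2\le\|\zeta\|_1\|\zeta\|_\infty$ and \eqref{eq:sob} we get $\|\zeta\|_2^3\le2\|\zeta\|_1^2[\zeta]$. Thus $\frac d{dt}\|\xi\|_2^2\le-c\|\xi\|_2^6$ on $[T_0,T_0+1]$, and $\|\xi(T_0+1)\|_2\le C$. Since $\|\xi\|_2\le C[\zeta]$, it follows from \eqref{eq:two} that
\begin{equation}\label{eq:decay}
\|\xi(t)\|_2\le Ce^{-ct}\qquad\text{for }t\ge T_0+1 .
\end{equation}
In particular $\|\xi(t)\|_1\le Ce^{-ct}$ for all $t\ge0$.

Now let $t\ge T_1$. Integrating \eqref{eq:two} over $[t-1,t]$ and using \eqref{eq:sob} and \eqref{eq:decay}, we find $s\in[t-1,t]$ with $\|\zeta(s)\|_\infty\le Ce^{-ct}$. By \eqref{eq:gs},
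$$
\phi_i\dot\zeta_i=\big((A\phi)_i-\dot\phi_i\big)\zeta_i+\sum_{j\ne i}A_{ij}\phi_j(\zeta_j-\zeta_i).
$$
After time $T_0$ we have $M\le C$, so $(A\phi)_i-\dot\phi_i\le C(1+\|V\|_\infty)$ by Lemma \ref{lem:key}. Looking at an index where $|\zeta_i|$ is largest, we obtain
$$
\|\zeta(t)\|_\infty\le\|\zeta(s)\|_\infty\exp\Big(C\int_s^t(1+\|V\|_\infty)\Big).
$$
The second inequality in \eqref{eq:two}, applied to the solution $V$ of \eqref{eq:lin}, together with \eqref{eq:sob} gives $\int_{T_0}^\infty\|V\|_\infty^2\le C\delta^2$. Hence $\|\xi(t)\|_\infty\le Ce^{-ct}$.

We have bounded $DS_t$ uniformly on the interior of the convex set $\Sigma_N$. Integrating along the segment from $x(0)$ to $y(0)$ gives \eqref{eq:stab1} and \eqref{eq:stabinf} for interior data, and the general case follows by continuity.
\end{proof}

\section{The case of arbitrary initial data}\label{sec:rough}

\subsection{The consistency estimate}

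\begin{lem}\label{lem:consL1}
Let $X$ be the solution with a regular datum, and let $R:=\frac d{dt}X^N-V(X^N)$. Then $\|R(t)\|_1\le Ch(1+1/t)$, with $C$ independent of the datum.
\end{lem}

\begin{proof}
Fix $t>0$, and let $a_i,b_i,d_i,z_i,\phi_i$ refer to the configuration $X^N(t)$. By \eqref{eq:cons} and \eqref{eq:flux}, $\phi_iR_i=\pt_\te q(\te_i)-N(a_i-b_{i-1})$. Since
$$
\big|\pt_\te q(\te_i)-N\big(q(ih)-q((i-1)h)\big)\big|\le\int_{(i-1)h}^{ih}|\pt_\te^2q|\,d\te,
$$
we have
\begin{equation}\label{eq:R}
\|R\|_1\le Ch\|\pt_\te^2q\|_{L^1}+C\sum_{i=1}^N|a_i-q(ih)|+C\sum_{i=0}^{N-1}|b_i-q(ih)| .
\end{equation}
For $0\le i\le N$, let $\bar w_i$ and $\bar q_i$ be the averages of $w$ and $q$ over $I_i:=[\te_i,\te_{i+1}]\cap[0,1]$. We go from $a_i,b_i$ to $q(ih)$ in three steps.

First, for $1\le i\le N-1$,
$$
\bar w_i=N\big(\Phi(z_i+d_i)-\Phi(z_i-d_i)\big)=W_i\big(m(z_i)+O(d_i^2)\big),
$$
and for $i=0,N$ similarly $\bar w_i=W_i(m(z_i)+O(d_i))$. In all cases $\bar w_i\approx W_i$, so $d_i\le Ch\|w\|_{L^\infty}$. By Lemma \ref{lem:G} and $\sum d_i\le1$,
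$$
\sum_{i=1}^N|a_i-\bar w_i^r|+\sum_{i=0}^{N-1}|b_i-\bar w_i^r|
\le C\|w\|_{L^\infty}^r\Big(d_0+d_N+\sum_id_i^2\Big)\le Ch\|w\|_{L^\infty}^{r+1}.
$$

Second, $0\le s^r-1-r(s-1)\le C(s^{r/2}-1)^2$ for all $s\ge0$, as one sees from the behavior at $s=1$ and at infinity. Take $s=w/\bar w_i$ and average over $I_i$. Since $w$ takes the value $\bar w_i$ in $I_i$,
$$
0\le\bar q_i-\bar w_i^r\le C\big(\operatorname{osc}_{I_i}w^{r/2}\big)^2
\le Ch\int_{I_i}w^{r-2}(\pt_\te w)^2\,d\te .
$$

Third, $|\bar q_i-q(ih)|\le h\int_{I_i}|\pt_\te^2q|\,d\te$. Indeed, the linear term in the expansion of $q$ at $ih$ has zero average, by symmetry if $1\le i\le N-1$, and because $\pt_\te q(0)=\pt_\te q(1)=0$ if $i=0,N$.

Inserting these bounds in \eqref{eq:R} and using \eqref{eq:apriori} proves the lemma.
\end{proof}

\subsection{Convergence of the gradient flows}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
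By Proposition \ref{prop:wp} and density, it is enough to treat regular data. Since $X(t,\cdot)$ is monotone with values in $[0,1]$, it is within $h$ in $L^1$ of the step function with values $X(t,\te_i)$. Hence
\begin{equation}\label{eq:step}
\big|MK_1(\mu_t^N,\mu_t)-e(t)\big|\le h,\qquad e(t):=\|x(t)-X^N(t)\|_1 .
\end{equation}
Let $\tau:=h^{r+1}$. By \eqref{eq:flux}, $\|V\|_1\le CN^r\sum_id_i^r\le CN^r$, so $\|x(t)-x(0)\|_1\le Ch$ for $t\le\tau$. Together with \eqref{eq:short}, this gives
\begin{equation}\label{eq:layer}
MK_1(\mu_t^N,\mu_t)\le MK_1(\mu_0^N,\mu_0)+Ch\qquad\text{for }0\le t\le\tau .
\end{equation}
For $\tau\le s\le t$ the point $X^N(s)$ lies in the interior of $\Sigma_N$, and
$$
\frac d{ds}S_{t-s}\big(X^N(s)\big)=DS_{t-s}\big(X^N(s)\big)R(s).
$$
Integrating in $s$, Theorem \ref{thm:stab} and Lemma \ref{lem:consL1} yield
\begin{align*}
e(t)&\le Ce^{-c(t-\tau)}e(\tau)+Ch\int_\tau^te^{-c(t-s)}\Big(1+\frac1s\Big)\,ds\\
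&\le Ce^{-ct}\Big(e(\tau)+h\log\frac1\tau\Big)+Ch .
\end{align*}
The theorem follows from \eqref{eq:step} and \eqref{eq:layer}.
\end{proof}

\section{The case of smooth initial data}\label{sec:smooth}

In this section $\rho$ and $X$ are as in Theorem \ref{thm:smooth}.

\subsection{Regularity and consistency}

We do not assume that $\cL[X_0]$ vanishes at the endpoints, so $X$ need not be smooth at the corners $(t,\te)=(0,0)$ and $(0,1)$. We measure the distance to them by
$$
\ell(t,\te):=\min\Big\{1,\sqrt{t+\te^2},\sqrt{t+(1-\te)^2}\Big\}.
$$

\begin{lem}\label{lem:corner}
For $t>0$ the function $X$ is a classical solution of \eqref{eq:pde}, $X(t,\cdot)\in C^4([0,1])$, and
\begin{equation}\label{eq:corner}
\pt_\te X\approx1,\qquad|\pt_tX|\le C,\qquad|\pt_\te^kX|\le C\ell^{2-k}\quad(k=2,3,4).
\end{equation}
\end{lem}

\begin{proof}
The function $v_0$ associated with $X_0$ is positive and $C^{3,\alpha}$. Cutting off $v_0'$ near the endpoints, mollifying, and normalizing the mass, we obtain regular data which converge uniformly to $v_0$ and are uniformly Lipschitz. On each compact subinterval of $(0,1)$ their $C^{3,\alpha}$ norms are eventually bounded by a fixed $C$. Let $v$ be the solution of \eqref{eq:v} with one of these data, so that $v\approx1$ and $f\approx1$.

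The flux $J=m\,\pt_xv$ vanishes at $x=0,1$ and solves $\pt_tJ=m\,\pt_x\big(\frac{2r}mv^{1+1/r}\pt_xJ\big)$. By the maximum principle $|J|\le C$, so $v$ and $f$ are uniformly Lipschitz in $x$. Moreover \eqref{eq:euler} gives $|\int_I(f(t)-f(s))\,dx|\le C|t-s|$ for every interval $I$. Choosing $|I|=|t-s|^{1/2}\le1$, we get $|v(t,x)-v(s,x)|\le C|t-s|^{1/2}$.

Fix $\bar t>0$ and $\bar x\in[0,1]$, and let $\ell=\ell(\bar t,\bar x)$. The cylinder
$$
\big\{(t,x)\in[0,\bar t]\times[0,1]:\ \bar t-t\le\ell^2/4,\ |x-\bar x|\le\ell/2\big\}
$$
cannot meet both $\{t=0\}$ and the lateral boundary. On the corresponding rescaled cylinder,
$$
\tilde v(t,x):=\ell^{-1}\big(v(\bar t+\ell^2t,\bar x+\ell x)-v(\bar t,\bar x)\big)
\quad\text{solves}\quad
\pt_t\tilde v=2rv^{1+1/r}\Big(\pt_x^2\tilde v+\ell\,\frac{m'}m\,\pt_x\tilde v\Big).
$$
Both $\tilde v$ and the coefficients are bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$, with uniform constants. We apply the local Schauder estimates for linear equations \cite[Chapter IV, Theorem 10.1]{LSU}, with either the Neumann condition or the $C^{3,\alpha}$ initial datum. They bound $\tilde v$ in the parabolic space $C^{2+\alpha}$ on a smaller cylinder. The coefficients are then bounded in $C^{1+\alpha}$, and a second application bounds $\tilde v$ in $C^{3+\alpha}$. Scaling back,
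$$
|\pt_x^kv(\bar t,\bar x)|\le C\ell^{1-k}\qquad(k=1,2,3).
$$
These local H\"older bounds pass to the limit along the approximation, and by Proposition \ref{prop:wp} the limit corresponds to $X$. Finally, \eqref{eq:corner} follows from $\pt_\te X=(2v^{1/r}/m)(t,X)$, $\pt_tX=(J/f)(t,X)$ and $\ell(t,X(t,\te))\approx\ell(t,\te)$.
\end{proof}

\begin{lem}\label{lem:taylor}
Let $Y\in C^4([\te-h,\te+h])$ and $\ell\in(0,1]$ satisfy $Y'\approx1$ and $|Y^{(k)}|\le C\ell^{2-k}$ for $k=2,3,4$. Then
$$
\big|\cV\big(Y(\te-h),Y(\te),Y(\te+h)\big)-\cL[Y](\te)\big|\le Ch^2\ell^{-2}.
$$
\end{lem}

\begin{proof}
For $|s|\le h$ let
$$
g(s):=\Big(\frac12\int_0^1Y'(\te+\sigma s)\,d\sigma\Big)^r
\int_0^1r\sigma^{r-1}\rho\Big(Y(\te)+\sigma\,\frac{Y(\te+s)-Y(\te)}2\Big)\,d\sigma .
$$
By \eqref{eq:cV} the first term in the statement is $(g(h)-g(-h))/h$, and differentiating gives $2g'(0)=\cL[Y](\te)$. Since $\rho\in C^3$, the assumptions imply $|g'''|\le C\ell^{-2}$.
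\end{proof}

\subsection{The $L^\infty$ stability estimate}

The proof of the next lemma refines the first contact argument of \cite[Lemma 4.2]{CGI}. The barrier contains an additional term, which absorbs the errors produced at the boundary and at the corners.

\begin{lem}\label{lem:finite}
For every $T>0$ there is $C_T$ such that, for all $t_0\ge0$, $x\in\Sigma_N$ and $t\in[0,T]$,
$$
\|S_tx-X^N(t_0+t)\|_\infty\le C_T\big(\|x-X^N(t_0)\|_\infty+h^2\big).
$$
\end{lem}

\begin{proof}
We use only \eqref{eq:pde} and \eqref{eq:corner}. Since $\ell$ is nondecreasing in time, they also hold for $X(t_0+\cdot)$, so we may take $t_0=0$. Here the constants $c,C$ may depend on $T$, but not on $x$ or on the parameters $\kappa,\Lambda\ge1$ chosen below. We assume $N$ large in terms of $\kappa,\Lambda,T$, the remaining cases being trivial.

\emph{The barrier.} For $s\ge h^2$, extend $X(s,\cdot)$ to $[\te_0,\te_{N+1}]=[-h/2,1+h/2]$ by its Taylor polynomials of degree four at $0$ and $1$. As $\ell(s,\cdot)\ge h$, the bounds \eqref{eq:corner} on the $\te$-derivatives persist, and $\ell(s,\cdot)$ varies by at most a factor $3$ on intervals of length $2h$. For a constant $\e>0$ to be fixed, let
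$$
\beta(s,\te):=\frac s{s+\e\te^2},\qquad B(s,\te):=\beta(s,\te)+\beta(s,1-\te).
$$
Then $0\le B\le2$, and $|\pt_\te^kB|\le C_\e\ell^{-k}$ for $k\le4$ by parabolic homogeneity. Set
$$
s_0:=\kappa e^{\Lambda T}h^2\le1,\qquad\eta:=\|x-X^N(s_0)\|_\infty .
$$
For $t\in[0,T]$ write $s=t+s_0$ and $\ell=\ell(s,\te)$, and define
$$
Y(t,\te):=X(s,\te)+P(t,\te),\qquad P(t,\te):=e^{\Lambda t}\Big(\eta+\kappa h^2\big(1+B(s,\te)\big)\Big).
$$
For $1\le k\le4$ we have $|\pt_\te^kP|\le C_\e s_0\ell^{-k}$, and $s_0\le\ell^2$. Thus $|\pt_\te P|\le C_\e\sqrt{s_0}$, which tends to $0$ as $N\to\infty$. For $N$ large we therefore have $\pt_\te Y\approx1$ and
$$
a:=2^{-r}r\rho(Y)(\pt_\te Y)^{r-1}\in[\underline a,\overline a],
$$
with positive constants that do not depend on $\e$. Fix $\e:=1/(16\,\overline a)$. Then $|\pt_\te^kY|\le C\ell^{2-k}$ for $k=2,3,4$. Writing $Y_i:=Y(t,\te_i)$, Lemma \ref{lem:taylor} gives
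\begin{equation}\label{eq:consY}
\big|\cV(Y_{i-1},Y_i,Y_{i+1})-\cL[Y](t,\te_i)\big|\le Ch^2\ell(s,\te_i)^{-2}\qquad(1\le i\le N).
\end{equation}

\emph{The barrier is a supersolution.} From $\pt_s\beta=\e\te^2(s+\e\te^2)^{-2}$ and $\pt_\te^2\beta\le(8\e^2\te^2-2\e s)(s+\e\te^2)^{-2}$ we get
$$
\pt_s\beta-a\,\pt_\te^2\beta\ge\frac{\e\te^2/2+2\underline a\,\e s}{(s+\e\te^2)^2}\ge\frac c{s+\te^2}.
$$
Hence $\pt_sB-a\,\pt_\te^2B\ge c\,\ell^{-2}$ for $\te\in[0,1]$. Since $|\pt_\te^2X|\le C$,
$$
\big|\cL[Y]-\cL[X]-a\,\pt_\te^2P\big|\le C\big(P+|\pt_\te P|\big).
$$
Using also $P\ge\kappa h^2e^{\Lambda t}$ and Young's inequality, we obtain
$$
\pt_tY-\cL[Y]\ge(\Lambda-C)P+\kappa h^2e^{\Lambda t}\big(c\,\ell^{-2}-C\ell^{-1}\big)
\ge(\Lambda-C')P+\frac c2\,\kappa h^2\ell^{-2}.
$$
Choose $\Lambda\ge C'$. By \eqref{eq:consY}, for $\kappa$ large,
\begin{equation}\label{eq:super}
\dot Y_i>\cV(Y_{i-1},Y_i,Y_{i+1})\qquad(1\le i\le N).
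\end{equation}
Moreover $X(s,\te_0)+X(s,\te_1)=O(h^2)$ and $X(s,\te_N)+X(s,\te_{N+1})=2+O(h^2)$. Enlarging $\kappa$, we also have
\begin{equation}\label{eq:ghost}
Y_0+Y_1\ge0,\qquad Y_N+Y_{N+1}\ge2 .
\end{equation}

\emph{Comparison.} Let $x(t):=S_tx$. At $t=0$ we have $x_i<Y_i$ for $1\le i\le N$. Suppose that there is a first time in $(0,T]$ at which $x_i=Y_i$ for some such $i$. At that time $\dot x_i\ge\dot Y_i$ and $x_{i\pm1}\le Y_{i\pm1}$. For the reflected points the last inequality follows from \eqref{eq:ghost}: if $i=1$, then $x_0=-x_1=-Y_1\le Y_0$, and likewise if $i=N$. The monotonicity of $\cV$ gives $\dot x_i\le\cV(Y_{i-1},Y_i,Y_{i+1})$, which contradicts \eqref{eq:super}.

Thus $x_i<Y_i$ on $[0,T]$. The same argument applies to $X(s,\te)-P(t,\te)$ with all inequalities reversed, so
$$
\|x(t)-X^N(t+s_0)\|_\infty\le e^{\Lambda T}(\eta+3\kappa h^2).
$$
Since $|\pt_tX|\le C$, removing the shift $s_0$ here and in $\eta$ costs at most $C_Th^2$.
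\end{proof}

\subsection{The convergence result}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\emph{The case $p=\infty$.} We combine a finite time error bound with exponential stability, as is customary in numerical analysis (see e.g.\ \cite{HR}). Fix $T\ge T_1$ such that $Ce^{-cT}\le1/2$ in \eqref{eq:stabinf}, and let $e(t):=\|x(t)-X^N(t)\|_\infty$. By \eqref{eq:stabinf} and Lemma \ref{lem:finite},
$$
e(t+T)\le\|S_Tx(t)-S_TX^N(t)\|_\infty+\|S_TX^N(t)-X^N(t+T)\|_\infty\le\tfrac12e(t)+C_Th^2 .
$$
Hence $e(kT)\le2^{-k}e(0)+2C_Th^2$ for all integers $k\ge0$, and Lemma \ref{lem:finite} covers the intermediate times.

\emph{The case $p<\infty$.} We interpolate with \eqref{eq:stab1} by truncation, in the manner of \cite{BS}. Fix $t$, and let $\sigma=Ce^{-ct}$ be a factor valid both in \eqref{eq:stab1} and in the estimate just proved. Let $C_1h^2$ be the additive term in the latter. Write $y:=X^N(0)$ and $g_i:=|x_i(0)-y_i|$. For $\lambda\ge0$ define
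$$
x_i^\lambda:=\max\big\{y_i-\lambda,\ \min\{x_i(0),\,y_i+\lambda\}\big\}.
$$
This is nondecreasing in $i$ and lies between $x_i(0)$ and $y_i$, so $x^\lambda\in\Sigma_N$. Since $\|x^\lambda-y\|_\infty\le\lambda$ and $|x_i(0)-x_i^\lambda|=(g_i-\lambda)_+$,
$$
\|S_tx^\lambda-X^N(t)\|_\infty\le\sigma\lambda+C_1h^2,\qquad
\|x(t)-S_tx^\lambda\|_1\le\sigma\|(g-\lambda)_+\|_1 .
$$
Therefore $u_i:=\sigma^{-1}\big(|x_i(t)-X(t,\te_i)|-C_1h^2\big)_+$ satisfies
$$
\|(u-\lambda)_+\|_1\le\|(g-\lambda)_+\|_1\qquad\text{for all }\lambda\ge0 .
$$
If $p=1$, take $\lambda=0$. If $p>1$, integrate against $p(p-1)\lambda^{p-2}d\lambda$. In both cases $\|u\|_p\le\|g\|_p$, which gives the claim.
\end{proof}

\subsection{The Eulerian description}

\begin{proof}[Proof of Corollary \ref{cor:static}]
A minimizer $x^*$ of $F_{N,r}$ on $\Sigma_N$ exists by compactness, and $V(x^*)=0$ by \eqref{eq:E}. Critical points are stationary solutions, so by \eqref{eq:stab1} there is no other, and $\|x(t)-x^*\|_1\le Ce^{-ct}$ for every solution.

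Let $\rho\in C^{3,\alpha}$. The function $\bar X(\te)=\Phi^{-1}(\te\,\Phi(1))$ is $C^{4,\alpha}$, uniformly increasing, and stationary for \eqref{eq:cons}. Letting $t\to\infty$ in Theorem \ref{thm:smooth} gives $\|x^*-\bar X^N\|_\infty\le Ch^2$.

It remains to compute
$$
MK_1\Big(\frac1N\sum_i\delta_{x^*_i},\bar\mu\Big)=\sum_{i=1}^N\psi_i(x_i^*),\qquad
\psi_i(y):=\int_{(i-1)h}^{ih}|y-\bar X(\te)|\,d\te .
$$
The derivative $\psi_i'$ vanishes at $\bar X(\te_i)$ and is Lipschitz with constant $2/\min\bar X'$. Hence $\psi_i(x_i^*)=\psi_i(\bar X(\te_i))+O(h^4)$. Furthermore,
$$
\psi_i(\bar X(\te_i))=\int_0^{h/2}\big(\bar X(\te_i+s)-\bar X(\te_i-s)\big)\,ds
=\frac h4\big(\bar X(ih)-\bar X((i-1)h)\big)+O(h^4),
$$
because both expressions equal $\frac{h^2}4\bar X'(\te_i)+O(h^4)$. The sum over $i$ is $\frac h4+O(h^3)$, and the triangle inequality concludes.
\end{proof}

\appendix

\section{Optimality of the results}\label{app}

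\subsection{The rates}

Take $\mu_0=\bar\mu$ in Theorem \ref{thm:rough} and let $t\to\infty$. Corollary \ref{cor:static} shows that the term $C/N$ cannot be replaced by $o(1/N)$.

For Theorem \ref{thm:smooth}, let $\rho\in C^{3,\alpha}$ with $\rho'(0)\ne0$, so that $\bar X''(0)\ne0$. The formula for $\bar X$ extends it to a $C^4$ function on $\R$, and Lemma \ref{lem:taylor} gives $\cV(\bar X(\te_0),\bar X(\te_1),\bar X(\te_2))=O(h^2)$. For large $N$ we have $|\bar X(\te_0)+\bar X(\te_1)|\ge ch^2$. Also, $\pt\cV/\pt y_-\approx N^2$ when $y-y_-\approx h$. Hence
$$
|V_1(\bar X^N)|=\big|\cV\big(-\bar X(\te_1),\bar X(\te_1),\bar X(\te_2)\big)\big|\ge c .
$$
On the segment from $\bar X^N$ to $x^*$ all gaps are comparable to $h$, so $|\nabla V_1|\le CN^2$ there. Since $V_1(x^*)=0$, we get $\|x^*-\bar X^N\|_\infty\ge c/N^2$. Thus the term $C/N^2$ in Theorem \ref{thm:smooth} is of optimal order for $p=\infty$.

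\subsection{Lack of stability for small $N$}

Let $r=N=2$, and first replace $\rho$ by the measure $\frac13(\delta_0+\delta_{1/2}+\delta_1)$. A symmetric configuration $(a,1-a)$ has energy $\frac13\big(2a^2+(\frac12-a)^2\big)\ge\frac1{18}$, while $(\frac14,1)$ has energy $\frac1{24}$. The energy is continuous in the measure for $MK_1$, uniformly on $\Sigma_2$. So for a smooth positive density, symmetric about $1/2$ and close enough to this measure, no minimizer is symmetric. By reflection there are at least two minimizers, and \eqref{eq:stab1} fails. The condition $N\ge N_0$ therefore cannot be dropped from Theorem \ref{thm:stab} or from the uniqueness statement in Corollary \ref{cor:static}.

\end{document}
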